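\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eh}{\varepsilon_h}
\newcommand{\bm}{\mathbf m}
\newcommand{\one}{\mathbf 1}
\newcommand{\ask}[1]{\bigskip\noindent$\bullet$ \emph{#1}\ }

\title{Bird Flocking and the Golden Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A group of $n$ birds that average their velocities with their neighbors can keep changing its network for a number of steps given by a tower of twos. Chazelle showed that the height of this tower is at most about $3.9\log_2 n$ and that, with a little noise, it can reach $\log_2 n-1$. We determine the height in the noise-free model up to an additive constant. For $p$-bit inputs, in any fixed dimension, it is $\log_\varphi n+\log^*p+O(1)$, where $\varphi$ is the golden ratio. The lower bound holds for a fixed averaging rule, with or without hysteresis. We also show that, in the plane, every rule that sets a bird's weights from its number of neighbors, Vicsek's included, gives height at least $\log_2 n$ with no noise at all. The upper bound assumes that the weights in a flock do not react to events in other flocks. Without this assumption the height is linear in $n$.
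\end{abstract}

\section{Introduction}

How long can a group of birds go on changing neighbors? In the models descended from those of Vicsek et al.~\cite{V} and Cucker and Smale~\cite{CS}, each bird repeatedly averages its velocity with those of the birds nearby. The velocities converge under mild conditions~\cite{HB,JLM,L}. The network of neighbors, however, can take an extremely long time to settle.

The first bounds on this time are due to Chazelle~\cite{C09}, whose work was published in two parts~\cite{C14a,C14b}. He proved that the network settles within a tower-of-twos of height about $3.912\log n$.\footnote{Logarithms are to the base $2$ unless another base is shown. Numbered statements of Chazelle's paper refer to the arXiv version~\cite{C09}.} He also built a configuration that needs height $\log\frac n2$, using noise to reverse the velocities of some flocks at chosen moments. Later work lowered the bound on the number of network changes to $n^{O(n)}$ by means of the $s$-energy~\cite{C11,C19}, and proved fast relaxation in a modified model with a bounded number of flocks~\cite{CK}. To our knowledge, the two constants in the height have not been improved. We show that neither is the true one. The right constant is $1/\log\varphi\approx1.44$, where $\varphi=(1+\sqrt5)/2$.

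\paragraph{The Model.}
We use the noise-free model of~\cite{C09}. Fix the dimension $d\ge1$ and a constant $a\geq 4$, and assume throughout that $n$ is large. Bird $i$ has position $x_i(t)$ and velocity $v_i(t)$ in $\mathbb R^d$. The input is $x(0),v(1)$. Its coordinates are rationals whose numerators and denominators have absolute value at most $2^p$. For $t\ge1$,
\begin{equation}\label{model}
\begin{cases}
x_i(t)=x_i(t-1)+v_i(t),\\[2pt]
v_i(t+1)=v_i(t)+c_i(t)\sum_{j:(i,j)\in G_t}\bigl(v_j(t)-v_i(t)\bigr).
\end{cases}
\end{equation}
The network $G_t$ joins any two birds at distance at most $1$. It also keeps each edge of $G_{t-1}$ whose length has changed by less than $\eh$. Some such \emph{hysteresis} is needed for convergence~\cite{C09}. We allow any $\eh$ with $2^{-(np)^a}\le\eh\le1$, which covers the default value in~\cite{C09}. A \emph{flock} is a connected component of $G_t$, viewed as a graph, so a flock that gains an edge becomes a different flock. A \emph{switch} is a time $t$ with $G_t\ne G_{t-1}$, and the \emph{convergence time} is the last switch.

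The coefficients $c_i(t)$ are rationals with numerators and denominators at most $n^a$. They satisfy $0<c_id_i<1$ whenever the degree $d_i$ is positive. We call $w_i=1/c_i$ the \emph{mass} of bird $i$, and set $w_i=1$ for an isolated bird. A rule for choosing the coefficients is \emph{local} if $c_i(t)$ changes only when the flock of $i$ does. The main examples are the \emph{degree rules} $c_i=\gamma(d_i)$, where $\gamma$ is a fixed function on the positive integers. Vicsek's rule is $\gamma(k)=1/(k+1)$, and the lazy walk used in~\cite{C09} is $\gamma(k)=2/(3k)$.

\paragraph{The Results.}
Let $\log^*x$ be the least height of a tower-of-twos whose value is at least $x$. In all three theorems, $p\ge C\log n$ for a large enough constant $C$. Constants may depend on $a$, $d$ and $\gamma$.

\begin{theorem}\label{main}
In any fixed dimension, the maximum convergence time $T$ over all inputs and all local rules satisfies
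\[
\log^*T=\log_\varphi n+\log^*p+O(1).
\]
The lower bound holds on the line, with or without hysteresis, for the rule
\begin{equation}\label{rule}
w_i=\begin{cases}
7&\text{if $d_i=3$},\\
5&\text{if $d_i=2$ and $i$ has a neighbor of degree $3$},\\
\max\{6,d_i+1\}&\text{otherwise}.
\end{cases}
\end{equation}
\end{theorem}

\begin{theorem}\label{degree}
Let $d\ge2$. Every degree rule has an input whose convergence time $T$ satisfies $\log^*T\ge\log n+\log^*p-O(1)$. For some degree rule, $\log n$ can be replaced by $\log_\varphi n$. Both bounds hold with or without hysteresis.
\end{theorem}

\begin{theorem}\label{nonlocal}
If every coefficient may change at every switch, then the maximum convergence time $T$ satisfies $n/3-O(1)\le\log^*T-\log^*p\le n+O(1)$.
\end{theorem}

\ask{Is locality a new restriction?}
As worded, the model of~\cite{C09} asks only that the coefficients stay fixed while the entire network does. The analysis of merges there treats the limit velocity of a flock as fixed until that flock changes, and so uses locality implicitly. Theorem~\ref{nonlocal} shows that no logarithmic bound holds without it.

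\ask{What happened to the noise?}
It was introduced in~\cite{C09} chiefly to simplify the lower bound. Theorem~\ref{degree} obtains that bound without noise, both for the lazy walk and for Vicsek's rule. We make no claim about upper bounds in the noisy variant.

\paragraph{Discussion.}
Several ideas are taken from~\cite{C09}: the spectral shift, the tree of merges, and the notion of a residue that cannot be averaged away. Lemmas~\ref{escape} and~\ref{parallel} are versions of two lemmas of that paper, for which we give short proofs. The first removes a factor $\log t$ that was suspected there to be an artifact. What is new is a count of residues that loses nothing, and a construction that reproduces residues exactly. The construction uses Laplacian eigenvectors supported on a few vertices with common neighbors, which are well known in graph theory~\cite{M}.

\section{The Proof at a Glance}

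A flock conserves its momentum $\sum_iw_iv_i$. Its birds therefore approach a common velocity, and their deviation from it, the \emph{vibration}, decays exponentially. When two flocks touch at time $T$, some masses change, and a piece of the vibration, exponentially small in $T$, is frozen into the common velocity. This is the spectral shift. If the next encounter is driven by that piece alone, it takes time exponential in $T$. It helps to picture a velocity as a sum of terms of orders $1,2,\ldots$, each exponentially smaller than the one before.

\ask{Why Fibonacci numbers?}
Two flocks that meet at the time scale of the $k$-th term must agree in all earlier terms. Only one of them needs a term of order $k$. The merged flock then has a fresh term of order $k+1$, together with a fraction of the term of order $k$, the \emph{residue}. Its next partner must have the same residue, and so must be of order $k$. A flock of order $k+2$ thus costs one of order $k+1$ and one of order $k$. The alternative is to cancel the residue, which takes two flocks of the same order and is no cheaper.

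\ask{How can a residue be matched?}
The match must be exact, and the vibration of a large flock is too complicated for that. We give each future point of contact a private vibration, its \emph{clock}, which is invisible to the rest of the flock. The rule is chosen so that a merge freezes the clock and nothing else. The amplitude of each clock is part of the input, so we can scale the frozen term at will.

\section{The Upper Bound}

\subsection{Preliminaries}

Write $v(t+1)=P(t)v(t)$, where $P=I-\operatorname{diag}(c)L$ and $L$ is the Laplacian of $G_t$. With $\rho=n^{-a}$, the positive entries of $P$ are at least $\rho$, and $1\le w_i\le1/\rho$. The matrix $P$ is self-adjoint for the inner product weighted by the masses, so it is diagonalizable with real eigenvalues. The \emph{stationary velocity} of a flock $F$,
\[
\bm(F)=\sum_{i\in F}w_iv_i\Big/\sum_{i\in F}w_i,
\]
is constant while $F$ lasts, by~(\ref{model}) and locality. The \emph{spread} of a vector $z$ on $F$ is $\operatorname{sp}(z)=\max_{i,j\in F}|z_i-z_j|$. We use three known facts.

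\begin{itemize}
\item \emph{Mixing} \cite[Lemma 3.7 and the estimate following it]{C09}. There is $\kappa=n^{O(1)}$, with $\kappa\geq n$, such that on any fixed flock
\begin{equation}\label{mix}
\operatorname{sp}(P^rz)\le\kappa e^{-r/\kappa}\operatorname{sp}(z),
\qquad\text{hence}\qquad
\sum_{r\ge0}\operatorname{sp}(P^rz)\le2\kappa^2\operatorname{sp}(z).
\end{equation}
\item \emph{Bit size} \cite[Lemma 3.2]{C09}. The coordinates of $x(s)$ and $v(s)$ have a common denominator at most $2^{s(np)^{O(1)}}$. The same bound follows for the stationary velocity of a flock present at time $s$.
\item \emph{The $1$-energy} \cite[Theorem 1.1]{C19}. Let $z(1)\in[0,1]^n$ and $z(t+1)=P(t)z(t)$, where each $P(t)$ is stochastic with positive diagonal, symmetric support, and positive entries at least $\rho\le1/2$. Let $\ell_t$ be the length of the union of the intervals spanned by $z_i(t),z_j(t)$ with $P(t)_{ij}>0$. Then $\sum_t\ell_t\le(3/\rho)^{n-1}$.
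\end{itemize}

\subsection{Late Encounters}

The first lemma plays the role of the Escape Lemma~\cite[Lemma 3.16]{C09}.

\begin{lemma}\label{escape}
There is $K=2^{(np)^{O(1)}}$ such that no edge is lost after time $K$, and each bird has a limit velocity $v_i^\infty$ with $|v_i(t)-v_i^\infty|\le K/t$ for all $t\ge1$.
\end{lemma}

\begin{proof}
Let $\sigma_t$ be the largest spread of $v(t)$ on a flock of $G_t$. The energy bound, applied to each coordinate, gives $\sum_t\sigma_t\le E:=d2^{p+1}(3/\rho)^{n-1}$. The length of an edge of $G_t$ changes by at most $\sigma_t$ in the next step. Hence no edge is ever longer than $R=2+E$, and at most $1+E/\eh$ steps delete an edge. Between deletions the network only grows, so there are at most $N=n^2(2+E/\eh)$ switches.

Put $y(t)=x(t)-tv(t)$, so that $y(1)=x(0)$. Since $y(t+1)=x(t)-tv(t+1)$,
\[
y(t+1)=P(t)y(t)+(I-P(t))x(t).
\]
If $P$ is constant from time $s$ to time $t-1$, then
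\[
y(t)=P^{t-s}y(s)+\sum_{r=0}^{t-s-1}(P^r-P^{r+1})\,x(t-1-r).
\]
Positions have spread at most $nR$ on a flock. By~(\ref{mix}), the $r$-th summand has size at most $\kappa e^{-r/\kappa}nR$ at each bird. Therefore $\max_i|y_i|$ grows by at most $2\kappa^2nR$ between switches, and at all times
\[
|y_i(t)|\le Y:=\sqrt d\,2^p+2\kappa^2nR(N+1).
\]
Now
\[
\frac{x(t+1)}{t+1}-\frac{x(t)}t=-\frac{y(t+1)}{t(t+1)},
\]
so $x_i(t)/t$ is within $Y/t$ of a limit $v_i^\infty$, and $|v_i(t)-v_i^\infty|\le2Y/t$. Finally, $v(t+1)=(x(t)-y(t+1))/t$. An edge of $G_t$ thus changes length by at most $(R+2Y)/t$ in the next step, and this is below $\eh$ once $t>(R+2Y)/\eh$.
\end{proof}

The second lemma is the equal-velocity case of~\cite[Lemma 3.22]{C09}.

\begin{lemma}\label{parallel}
Let $(i,j)$ be an edge of $G_t$ but not of $G_{t-1}$. Suppose that the flocks of $i$ and $j$, which may coincide, do not change from time $s\geq1$ to time $t-1$ and have the same stationary velocity. Then $t\le s\,2^{(np)^{O(1)}}$.
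\end{lemma}

\begin{proof}
Let $P$ be the matrix of these flocks, and extend their motion under $P$ forever. Choose an integer $Q\le2^{n^{O(1)}}$ that makes $QP$ integral, and let $q$ be the common denominator of $x(s),v(s)$. Write $t-s=2r_0+e$ with $e\in\{1,2\}$, and assume $r_0>0$. The integers
\[
\psi_r=q^2Q^{4r+4}\bigl(|x_i(s+2r+e)-x_j(s+2r+e)|^2-1\bigr)
\]
are positive for $0\le r<r_0$, and $\psi_{r_0}\le0$. Because the stationary velocities agree, $x_i-x_j$ has no term linear in time. Hence $\psi_r=\sum_{l=1}^mb_l\nu_l^r$, where $m\le n^2$, $b_l\ne0$, and $Q^4\ge\nu_1>\dots>\nu_m>0$. Each $\nu_l$ is the square of a product of two eigenvalues of $QP$.

A nonzero algebraic integer of degree at most $D$, whose conjugates have modulus at most $H\ge1$, has modulus at least $H^{-D}$. Taking $D=n^4$ and $H=2Q^4$ shows that the $\nu_l$ are at least $2^{-n^{O(1)}}$ apart. Next,
\[
b_l\prod_{k\ne l}(\nu_l-\nu_k)=\sum_{r<m}e_r\psi_r,
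\qquad\text{where}\qquad
\sum_re_rX^r=\prod_{k\ne l}(X-\nu_k).
\]
The right side is an algebraic integer with $D=n!$ and $H=2^{s(np)^{O(1)}}$. It follows that $\bigl|\log|b_l|\bigr|\le s\,2^{(np)^{O(1)}}$. The term $b_1\nu_1^r$ therefore exceeds the sum of the others in absolute value for all $r$ beyond $s\,2^{(np)^{O(1)}}$. From then on $\psi_r$ keeps its sign, which bounds $r_0$.
\end{proof}

We enlarge $K$, keeping the form $2^{(np)^{O(1)}}$, so that it exceeds $4^{n^2}$, $10\kappa$ and $n\rho^{-n^2-1}$, and so that Lemma~\ref{parallel} gives $t\le Ks$. By the bit-size bound, we may also assume the following.
\begin{equation}\label{sep}
\text{For $s\ge K$, distinct stationary velocities at time $s$ are at least $2^{-s^2}$ apart.}
\end{equation}

\subsection{Counting Residues}

\paragraph{Checkpoints.}
Fewer than $n^2$ switches occur after time $K$. For any integer $b\ge K$, one of the intervals $(b^{4^j},b^{4^{j+1}}]$ with $0\le j<n^2$ is thus free of switches. Starting with $b=K$, we can therefore choose \emph{checkpoints} $K\le s_0<s_1<\cdots$ such that
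\begin{equation}\label{check}
\text{no switch lies in }(s_g,s_g^4],\qquad
s_0\le K^K,\qquad 2^{s_g^3}\le s_{g+1}\le2^{s_g^4}.
\end{equation}
Then $s_{g+1}^5\le2^{s_g^5}$. Since $n\le2^p$,
\begin{equation}\label{height}
\log^*s_g\le g+\log^*p+O(1).
\end{equation}

Fix a flock of the final network, and consider only the flocks it contains. Its birds have a common limit velocity $V$. By Lemma~\ref{escape}, every flock $F$ present at time $s_g$ satisfies
\begin{equation}\label{near}
|\bm(F)-V|\le K/s_g.
\end{equation}
For $g\ge1$, a flock present at $s_g$ is \emph{old at $s_g$} if it was already a flock at $s_{g-1}$, and \emph{new at $s_g$} otherwise. Its \emph{children} are the flocks at $s_{g-1}$ that it contains.

\begin{lemma}\label{old}
Let $g\ge1$.
(i) All flocks that are old at $s_g$ have the same stationary velocity.
(ii) The children of a flock that is new at $s_g$ do not all have the same stationary velocity.
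\end{lemma}

\begin{proof}
Put $s=s_{g-1}$. By~(\ref{near}), the velocities of two old flocks differ by at most $2K2^{-s^3}<2^{-s^2}$, so they are equal by~(\ref{sep}). For (ii), consider the first edge added after time $s$ among the birds of the new flock. It appears after time $s^4>Ks$. By Lemma~\ref{parallel}, it joins children with different stationary velocities.
\end{proof}

For $g\ge2$, a new flock therefore has at least two children, and at least one of them is new at $s_{g-1}$. If only one is, the merge leaves a residue.

\begin{lemma}\label{residue}
Let $g\ge2$. Suppose that some flock $F$, new at $s_g$, has exactly one child that is new at $s_{g-1}$. Then no flock is old at both $s_{g-1}$ and $s_g$.
\end{lemma}

\begin{proof}
Put $s=s_{g-1}$ and $\tau=s^4$, and let $A$ be that child. By Lemma~\ref{old}, all flocks that are old at $s$ have one stationary velocity $u$, and $\bm(A)\ne u$. By~(\ref{sep}), $|\bm(A)-u|\ge2^{-s^2}$. No switch occurs in $(s,\tau]$, so by~(\ref{mix}) each $v_i(\tau)$ is within $2^{-s^3}$ of the stationary velocity of its flock.

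The birds of $F$ have no neighbors outside $F$ between $\tau$ and $s_g$. Hence $\bm(F)=\sum_{i\in F}\beta_iv_i(\tau)$, with nonnegative weights that sum to $1$. To bound $\beta=\sum_{i\in A}\beta_i$, apply the same transition matrices to the vector $z(\tau)=\one_A$. The momentum $\sum_{i\in F}w_iz_i$ starts at $1$ or more and is constant between switches. Since $z\geq0$, each of the at most $n^2$ switches multiplies it by at least $\rho$. The mass of $F$ is at most $n/\rho$, so $\beta\ge\rho^{n^2+1}/n\ge1/K$. Therefore
\[
|\bm(F)-u|\ge2^{-s^2}/K-2^{-s^3}>2K/s_g.
\]
By~(\ref{near}), no flock at time $s_g$ has stationary velocity $u$. A flock that is old at both checkpoints would have that velocity.
\end{proof}

\paragraph{The Recurrence.}
Let $N_g$ be the number of flocks at $s_g$, and let $A_g$ be the number of new ones. For $g\ge2$,
\begin{equation}\label{rec}
N_{g-1}\ge N_g+A_g,\qquad A_{g-1}\ge\min\{2A_g,\,N_g\}.
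\end{equation}
The first inequality holds because each new flock has at least two children. For the second, either every new flock has at least two new children, or Lemma~\ref{residue} applies. In the latter case every flock at $s_g$, old or new, contains a flock that is new at $s_{g-1}$.

Define $f_0=f_1=1$ and $f_k=f_{k-1}+f_{k-2}$. Suppose that the final flock is formed in $(s_{h-1},s_h]$, so that $A_h=N_h=1$. Since $f_{j+1}\le2f_j$, induction on~(\ref{rec}) gives $A_{h-j}\ge f_j$ and $N_{h-j}\ge f_{j+1}$ for $0\le j<h$. Thus
\[
n\ge N_1\ge f_h\ge\varphi^{h-1}.
\]
Every final flock is therefore formed by time $s_h$ for some $h\le1+\log_\varphi n$. By~(\ref{height}), this proves the upper bound of Theorem~\ref{main}. \hfill$\Box$

\section{The Lower Bound}

We line up copies of a small flock and prescribe the times at which they join. We first compute the velocities under this schedule. We then choose the times so that the schedule is exactly what the birds do. All velocities are horizontal, and we treat them as scalars.

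\subsection{Cells and Clocks}

A \emph{cell} is a flock of constant size made of a \emph{hub}, a left \emph{port} and a right port. Each bird in a port is adjacent to the hub, and no edge joins the two ports. The facing ports of two consecutive cells form a \emph{junction}. A junction has one or two \emph{links}, which are pairs of birds at the same height, one from each port. It is \emph{open} until its links become edges, and \emph{closed} afterwards. The \emph{length} of a link is the abscissa of its right end minus that of its left end. Each junction $J$ carries a vector $z_J$ supported on its two ports, its \emph{clock}. We use three kinds of cells, each with its hub at the origin.

\begin{itemize}
\item \emph{The bowtie}, on the line, with rule~(\ref{rule}). The hub is one bird. Each port has a front bird at $\pm0.8$ and a back bird at $\pm0.6$. The link joins the two front birds. The clock is $1$ on front birds and $-1$ on back birds. The masses are $6$, except that closing a junction raises those of its front birds to $7$ and lowers those of its back birds to $5$.

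\item \emph{The fork}, in the plane. The rule gives mass $W+1$ at degree $2$, mass $W-1$ at degree $4$, and mass $\max\{W,k+1\}$ at any other degree $k$, where $W$ is a large integer constant. The hub is one bird. The right port has an upper bird at $(0.6,0.6)$, a lower bird at $(0.6,-0.6)$, and two more birds at $(0.55,-0.6)$. The left port is its mirror image in the vertical axis. One link joins the upper birds and another joins the lower birds. The clock is $3$ on upper birds and $-1$ on the others. Closing takes the upper birds from degree $1$ to $2$, and the lower birds from degree $3$ to $4$.

\item \emph{The cross}, in the plane, with any degree rule $\gamma$. Since $0<k\gamma(k)<1$ for all $k$, there is a $D\ge1$ with $\gamma(D)\ne\gamma(D+1)$. The hub consists of $D$ coincident birds. The right port has a front bird at $(0.6,0.6)$ and a back bird at $(0.6,-0.6)$. The left port is its image under a half-turn. Each cell is placed $1.2$ higher than the previous one, and the link joins the front birds. The clock is $1$ on front birds and $-1$ on back birds.
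\end{itemize}

Let $\Delta_J$ be the change in the vector of masses caused by closing $J$.

\begin{lemma}\label{cells}
Each kind of cell has the following properties.
\begin{enumerate}
\item[(a)] Suppose that every cell keeps its shape to within $o(1)$ and every link has length at least $1-o(1)$. Then the edges within cells are shorter than $1$, and all other pairs of birds, except for links, are more than $1$ apart.
\item[(b)] While $J$ is open, $Pz_J=\lambda z_J$ for a constant $\lambda\in(0,1)$, and $P$ preserves the property of being constant on a port of $J$. The clock has equal values at the two ends of each link.
\item[(c)] The vector $\Delta_J$ is supported on the ports of $J$, and $\omega=\Delta_J\cdot z_J$ is a nonzero constant. For the bowtie and the fork, $\Delta_J$ sums to zero on each port.
\end{enumerate}
\end{lemma}

\begin{proof}
In the nominal shapes, edges within cells have length at most $0.85$. When links have length at least $1$, the remaining pairs are at least $1.05$ apart. This gives (a). The birds of an open port have the same mass and the same neighbors outside the port, and the clock sums to zero on the port. For the bowtie, the fork and the cross, in this order, $Lz_J$ equals $3z_J$, $z_J$ and $Dz_J$. The values of $\lambda$ are thus $\frac12$, $1-1/W$ and $1-D\gamma(D)$. The values of $\omega$ are $4$, $8$ and $2/\gamma(D+1)-2/\gamma(D)$.
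\end{proof}

The next lemma will show that two flocks do not bounce apart after they touch.

\begin{lemma}\label{squeeze}
Let a flock be formed by closing the junction between a left flock $A$ and a right flock $B$, and let $P$ be its matrix. There is a constant $\mu>0$ such that, for each link $(i,j)$ of the junction, with $i\in A$, and for each $r\ge1$,
\[
S_r:=\sum_{s=1}^r\bigl((P^s\one_A)_i-(P^s\one_A)_j\bigr)\ge\mu.
\]
\end{lemma}

\begin{proof}
Expand $\one_A$ in an eigenbasis of $P$ that is orthonormal for the masses. This gives
\begin{equation}\label{spectral}
\one_A^TLP^s\one_A=\sum_lb_l\lambda_l^s,\qquad b_l\ge0,\quad|\lambda_l|\le1.
\end{equation}
The left side is the sum of $(P^s\one_A)_i-(P^s\one_A)_j$ over the links of the junction.

Suppose that there is one link. For $|x|\le1$ we have $x+\dots+x^r\ge x$, so $S_r\ge S_1=1-c_i-c_j$. Both ends of the link have degree at least $2$, so $c_i,c_j<\frac12$ and $S_1$ is a positive constant.

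For the fork, put $U=\sum_{s=0}^rP^s\one_A$. Then $LU=\operatorname{diag}(w)(\one_A-P^{r+1}\one_A)$, which is nonnegative on $A$ and nonpositive on $B$. So $U$ is the potential of an electric current through unit resistors, with sources in $A$ and sinks in $B$. The link $(i,j)$ carries the current $1+S_r$. For $W\ge17$, the diagonal of $P$ is at least $\frac12$ and its eigenvalues are nonnegative. By~(\ref{spectral}), the total current is then nondecreasing in $r$.

We claim that each link carries at least a fraction $\xi>0$ of the total, where $\xi$ is independent of $W$ and $n$. By superposition, it suffices to consider a unit current from one bird of $A$ to one bird of $B$. The rest of the flock hangs from the two hubs next to the junction, so we may take the source and sink among these hubs and the two ports. There are finitely many cases, and we need only show positivity. Let $(i',j')$ be the other link. If $U_i\le U_j$, then $U_{i'}>U_{j'}$, and current leaves $A$ only at $i'$ and enters $B$ only at $j'$. The maximum principle gives $U_i\ge U_{i'}>U_{j'}\ge U_j$, a contradiction.

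Set $r_0=\lceil2/\xi\rceil$ and $W=33r_0$. One step changes an entry of $P^s\one_A$ by at most $8/(W-1)$, so the first $r_0$ terms of $S_r$ are each at least $\frac12$. Thus $S_r\ge\frac12$ for $r\le r_0$, and the total current at $r=r_0$ is at least $r_0$. For $r>r_0$, it follows that $1+S_r\ge\xi r_0\ge2$.
\end{proof}

\subsection{Velocity Analysis}

\paragraph{Blocks.}
We arrange the cells recursively into \emph{blocks}, and give each block $B$ a \emph{share} $\theta(B)$.

\begin{itemize}
\item For the bowtie and the fork, a block of order $0$ or $1$ is a cell. A block of order $k\ge2$ has a left part of order $k-1$ and a right part of order $k-2$, so it has $f_k$ cells. A left part has share $1$. A right part has share $f_k/f_{k+1}$ if its order is $k\ge1$, and share $0$ if its order is $0$.
\item For the cross, a block of order $1$ is a cell. A block of order $k\geq2$ has two parts of order $k-1$. Left parts have share $\frac12$ and right parts have share $-\frac12$.
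\end{itemize}

The junction between the two parts of a block of order $k$ has \emph{level} $k$. The whole row is a block of order $h$, which we count as a left part. We take $h$ as large as $n$ birds allow. Thus $h=\log_\varphi n-O(1)$ in the first case and $h=\log n-O(1)$ in the second. Leftover birds start far to the left, two units apart, with velocity $-1$, and play no role.

\paragraph{Initial Conditions.}
Put $\eta=2^{-\lfloor p/2\rfloor}$. At time $1$, each cell has its nominal shape and each link of level $k$ has length $1+4^k$. Let $M_k$ be the mass of a block of order $k$ whose inner junctions are closed and whose end ports are open. Give all the birds of each cell $B$ the velocity $\theta(B)\eta$. Then, for each block $B$ of order $k\ge2$, with junction $J$ between its parts, add the vector $\alpha_Jz_J$, where
\[
\alpha_J=\theta(B)\,\eta M_k/\omega.
\]
This defines $v(1)$ and $x(0)=x(1)-v(1)$. Each coordinate has numerator and denominator at most $n^{O(1)}/\eta$, which is at most $2^p$ if $C$ is large.

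\paragraph{The Schedule.}
Take any times $1=T_1<T_2<\dots<T_h$, and put $T_{h+1}=\infty$. Let the birds follow~(\ref{model}) on the network in which the junctions of level $k$ close at time $T_k$, regardless of distances. \emph{Period $k$} runs from $T_k$ to $T_{k+1}$. Put
\[
\delta_k=\eta\lambda^{T_k-1}\qquad(1\le k\le h).
\]

\begin{lemma}\label{velocity}
Let $1\le k<h$.
\begin{enumerate}
\item[(i)] At any time up to $T_{k+1}$, all the links of level $k+1$ have the same length.
\item[(ii)] The stationary velocities of the flocks of period $k$ lie in an interval of length $\delta_k$. At each junction of level $k+1$, that of the left flock exceeds that of the right flock by exactly $\delta_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J$ be a junction of level $l$, and let $v^J$ be the solution obtained by setting $\alpha_J=0$. By Lemma~\ref{cells}(b), for $t\le T_l$,
\begin{equation}\label{clock}
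v(t)=\alpha_J\lambda^{t-1}z_J+v^J(t),\qquad\text{with $v^J(t)$ constant on each port of $J$}.
\end{equation}
Until $T_l$, the clock of $J$ thus affects no bird outside its ports, and it does not affect the length of any link. The two links of a fork junction also keep equal lengths. Now two blocks of order $k+1$ have the same initial data up to translation, except for the clocks in their middle and at their two ends. These clocks have level at least $k+1$. This proves (i).

For (ii), start with the bowtie and the fork. Define $u_0=0$ and $u_k=u_{k-1}+(f_k/f_{k+1})\delta_k$. We claim that a block $B$ of order $k\ge1$, once formed, has stationary velocity
\begin{equation}\label{fib}
u_{k-1}+\theta(B)\delta_k.
\end{equation}
In particular, a right part of order $k$ has velocity $u_k$, and this also holds for $k=0$. The case $k=1$ follows from the initial conditions, since clocks carry no momentum while they are open.

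Let $k\ge2$. Closing a junction does not change the total mass of a cell, so $M_k$ is proportional to $f_k$. With the old masses, the two parts of $B$ have total momentum
\[
M_{k-1}(u_{k-2}+\delta_{k-1})+M_{k-2}u_{k-2}=M_ku_{k-1}.
\]
Closing their junction $J$ adds $\Delta_J\cdot v(T_k)$. Since $\Delta_J$ sums to zero on each port, $\Delta_J\cdot v^J(T_k)=0$. By~(\ref{clock}), the added momentum is
\begin{equation}\label{read}
\alpha_J\lambda^{T_k-1}\omega=M_k\,\theta(B)\,\delta_k,
\end{equation}
which proves~(\ref{fib}). The flocks of period $k$ are the blocks of order $k$ and the right parts of order $k-1$. Their velocities lie in $[u_{k-1},u_{k-1}+\delta_k]$, and at a junction of level $k+1$ they are the two ends of this interval.

For the cross, we claim that a block $B$ of order $k$ has stationary velocity $\theta(B)\delta_k$, which implies (ii). The case $k=1$ is again clear. For $k\geq2$, the two parts have equal masses and opposite velocities, so their total momentum is zero. Remove the clocks in the middle and at the ends of $B$. The half-turn about the center of $B$ preserves its scheduled network at all times up to $T_k$, and exchanges left and right parts at every level. It therefore negates what remains of the initial velocity, and so negates the velocity at time $T_k$. It also exchanges the two ends of the middle link, which are the only birds whose mass changes. Hence $\Delta_J\cdot v^J(T_k)=0$ once more, and the new momentum is given by~(\ref{read}).
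\end{proof}

\subsection{Integrity Analysis}

We now choose the times. Given $T_1,\dots,T_k$, let $T_{k+1}$ be the first time after $T_k$ at which the links of level $k+1$ have length at most $1$. By Lemma~\ref{velocity}(i), they all reach this point together.

Put $\delta_0=n^2\eta$, which bounds the spread of $v(1)$ over the row. For $C$ large, $\delta_0\le\kappa^{-4}$. Let $\sigma_k(t)$ be the largest spread of $v(t)$ on a flock of period $k$, and let $D_k=\delta_k(T_{k+1}-T_k)$.

\begin{lemma}\label{timing}
For $1\le k<h$, the time $T_{k+1}$ is finite, and
\[
1\le D_k\le2\cdot4^{k+1},\qquad
\sigma_k(T_{k+1})\le\delta_k^2,\qquad
\delta_{k+1}\le\delta_k^2,\qquad
\sigma_{k+1}(T_{k+1})\le2\delta_k.
\]
Moreover, every open link is longer than $1$.
\end{lemma}

\begin{proof}
We use induction on $k$, noting that $\sigma_1(T_1)\le2\delta_0$. Let $j\le k$. By~(\ref{mix}), the displacement of a bird during period $j$ differs from the linear drift of its flock by at most
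\begin{equation}\label{vib}
\sum_{t=T_j}^{T_{j+1}}\sigma_j(t)\le4\kappa^2\delta_{j-1}.
\end{equation}
These errors add up to $O(\kappa^2\delta_0)=o(1)$. By Lemma~\ref{velocity}(ii), the drifts of two birds during period $j$ differ by at most $D_j$. Up to time $T_k$, the length of any link therefore changes by at most
\[
\sum_{j<k}D_j+o(1)\le\tfrac23\,4^{k+1}.
\]
In particular, the links of level above $k$ stay longer than $1$ until $T_k$. After $T_k$, those of level $k+1$ shrink at rate $\delta_k$, up to a total error $o(1)$. So $T_{k+1}$ is finite, and $|D_k-4^{k+1}|\le\frac23\,4^{k+1}+o(1)$. This gives the bounds on $D_k$.

Period $k$ thus lasts at least $1/\delta_k$ steps. Since $\delta_k\le\kappa^{-4}$ and $n$ is large,
\[
\sigma_k(T_{k+1})\le\kappa e^{-1/(\kappa\delta_k)}\le\delta_k^2,
\qquad
\delta_{k+1}\le\lambda^{1/\delta_k}\le\delta_k^2.
\]
Finally, $\sigma_{k+1}(T_{k+1})\le\delta_k+2\delta_k^2\le2\delta_k$.
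\end{proof}

\begin{lemma}\label{true}
With or without hysteresis, the scheduled network is the flocking network at all times.
\end{lemma}

\begin{proof}
The bound~(\ref{vib}) now holds for all $j\le h$. It also bounds the change, during period $j$, of the distance between two birds in one flock. Every cell thus keeps its shape to within $o(1)$. A link of level $k+1$ has length in $(1-2\delta_k,1]$ when it closes, so its length is at least $1-o(1)$ forever.

We check that this length never exceeds $1$ again. On the new flock, with left part $A$,
\[
v(T_{k+1})=\text{const}\cdot\one+\delta_k\one_A+\zeta,\qquad|\zeta_i|\le\delta_k^2.
\]
By Lemma~\ref{squeeze} and~(\ref{mix}), the length at any later time of period $k+1$ is at most $1-\mu\delta_k+4\kappa^2\delta_k^2$. Subsequent periods change it by at most $\sum_{j\ge k+2}4\kappa^2\delta_{j-1}=O(\kappa^2\delta_k^2)$. Since $\kappa^2\delta_k=o(1)$, it stays below $1$.

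By Lemmas~\ref{cells}(a) and~\ref{timing}, the scheduled edges are exactly the pairs at distance at most $1$. No edge ever gets longer than $1$, so hysteresis has no effect.
\end{proof}

The network therefore switches at time $T_h$. By Lemma~\ref{timing}, $T_{k+1}\ge1/\delta_k=\lambda^{1-T_k}/\eta$. With $\beta=\log(1/\lambda)$ and $\eta\le\beta\lambda$, this gives
\[
\beta T_2\ge\beta/\eta,\qquad\beta T_{k+1}\ge2^{\beta T_k}.
\]
Hence $\log^*T_h\ge h+\log^*p-O(1)$. The bowtie yields the lower bound of Theorem~\ref{main}. The cross and the fork yield the two parts of Theorem~\ref{degree}. \hfill$\Box$

\section{Nonlocal Rules}

We prove Theorem~\ref{nonlocal}. A switch in one flock may now trigger a spectral shift in another, so residues need never be matched.

\paragraph{The Lower Bound.}
Place $m=\lfloor n/3\rfloor$ units on the line, with any leftover birds at rest far to the left. At time $1$, unit $k$ has a pair of birds at $-5k$ and $-5k+\frac12$, with velocities $\eta$ and $-\eta$. It also has a target bird at rest at $-5k+\frac52$. While the pair has masses $(4,4)$, its velocities are $\pm\eta2^{1-t}$.

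At time $T_k$, change these masses to $(5,3)$. Here $T_1=1$, and $T_{k+1}$ is the switch at which pair $k$ becomes adjacent to its target. From $T_{k+1}$ on, unit $k$ uses Vicsek's rule. After time $1$, the coefficients thus change only at switches.

The change at $T_k$ gives pair $k$ the stationary velocity $\eta2^{-1-T_k}$. Its vibration moves it by $O(\eta)$ in all, and it has a distance $1-o(1)$ to cover. So $T_{k+1}$ is finite and $T_{k+1}\ge2^{T_k}/\eta$. By that time the vibration has died down, and both birds of the pair have positive velocity. Averaging preserves nonnegativity, so units $1,\dots,k$ never move left after $T_{k+1}$. They cannot disturb the units that are still waiting. Hence $\log^*T_{m+1}\ge m+\log^*p-O(1)$.

\paragraph{The Upper Bound.}
Lemma~\ref{escape} and statements~(\ref{sep})--(\ref{near}) do not use locality. Lemma~\ref{parallel} holds whenever the entire network is fixed from $s$ to $t-1$. If $(s_{g-1},s_g]$ contains a switch, the first one comes after $s_{g-1}^4$, so by Lemma~\ref{parallel} it merges distinct flocks. This happens for at most $n-1$ values of $g$. If the interval contains no switch, the proof of Lemma~\ref{old}(i) shows that all flocks within a final flock have the same stationary velocity at $s_g$. Lemma~\ref{parallel} then rules out any later switch. The network is therefore final by time $s_n$, and~(\ref{height}) completes the proof. \hfill$\Box$

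\section{Concluding Remarks}

The worst-case height is now known up to an additive constant, both over all local rules and, in dimension at least two, over all degree rules. We have not determined it for each rule separately. For Vicsek's rule in the plane, our results place the coefficient of $\log n$ between $1$ and $1/\log\varphi$. Under that rule masses only increase at a merge, so a junction picks up the vibration of the whole flock along with its clock. We know how to cancel that vibration only by symmetry, which doubles the number of birds at each level. Whether Vicsek's rule can reach the Fibonacci rate remains open.

\end{document}
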